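\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremno}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\def\al{\alpha}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\cl#1{\left\lceil#1\right\rceil}
\def\PSL{\operatorname{PSL}}
\def\Ric{\operatorname{Ric}}

\begin{document}
\title[Exact preperiods of free subgroup numbers]{Exact preperiods of free
subgroup numbers for lifts of $\PSL_2(\Z)$ modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krattenthaler and M\"uller proved that the free subgroup numbers of
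$\PSL_2(\Z)$ and of its lifts $C_{2m}*_{C_m}C_{3m}$ are ultimately periodic
modulo $p^\al$ for all primes $p\ge5$. We determine the exact index at which
periodicity sets in, for every $p\ge5$, every $\al$, and every $m$ prime to
$p$. For $p\ge7$ the formula comes from a Frobenius-type congruence for a
hypergeometric series. For $p=5$ it comes from a change of variable which
turns the underlying Riccati equation into one with an algebraic solution.
For an arbitrary finitely generated virtually free group that is not
virtually cyclic, and all but finitely many explicitly given primes $p$, we
show that the preperiod is ultimately quasi-linear in $\al$ and compute its
slope. We also describe the least period.
\end{abstract}
\maketitle

\section{Introduction}

\noindent The arithmetic of the subgroup numbers of the modular group goes
back to Stothers \cite{Sto}, who determined their parity. Congruences modulo
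higher powers of $2$ and $3$ were obtained in \cite{MuPu}, \cite{KKM} and
\cite{KM3}. The last two papers also treat the number $f_\la(m)$ of free
subgroups of index $6m\la$ in the lift
$$
\Gamma_m(3)=C_{2m}\underset{C_m}{*}C_{3m},\qquad m\ge1,
$$
of $\PSL_2(\Z)=\Gamma_1(3)$. The remaining primes are the subject of
\cite{KM}. There, Krattenthaler and M\"uller prove that
$(f_\la(m))_{\la\ge1}$ is ultimately periodic modulo $p^\al$ for $p\ge5$.
They give a denominator of degree $\al\fl{p/6}$ for the generating function,
and the least period for $m=1$ and $p=7,11,13$. Subsequently, in \cite{KMper},
they characterised all pairs of a finitely generated virtually free group and
a prime for which ultimate periodicity holds. The non-periodic case is
studied in \cite{KMnon}.

These results settle \emph{whether} the sequence becomes periodic. The present
paper determines \emph{when}. By the \emph{preperiod} $\rho(p^\al)$ of a
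sequence indexed by $\la\ge1$ we mean the least $\rho\ge0$ such that the terms
with $\la>\rho$ form a purely periodic sequence modulo $p^\al$. As far as we
know, no formula for it has been given before, even for $\PSL_2(\Z)$ and a
single prime. We write $v_p$ for the $p$-adic valuation, $f_\la=f_\la(1)$, and
$$
F(z)=1+\sum_{\la\ge1}f_\la z^\la=1+5z+60z^2+1105z^3+\cdots.
$$

\begin{theoremno}
Let $p\ge5$ be a prime not dividing $m$. The sequence $(f_\la(m))_{\la\ge1}$
is purely periodic modulo $p$. For $\al\ge2$, its preperiod is as follows.
\begin{enumerate}
\item[(i)] If $p\ge7$ and $\delta=p-1-2\fl{p/6}$, then
$$
\rho(p^\al)=\max\big\{pn+\delta j:\ n\ge0,\ j\ge1,\
n+j+v_p\big([z^n]F(z)^j\big)<\al\big\}.
$$
In particular, $\rho(p^\al)\le p(\al-2)+\delta$, with equality if and only if
$p\nmid f_{\al-2}$, where $f_0=1$.
\item[(ii)] If $p=5$, then
$$
\rho(5^\al)=\max\left\{\la\ge1:\
\cl{\frac\la4}+v_5\binom{3\la/2}{\fl{(\la+1)/4}}<\al\right\}.
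$$
\end{enumerate}
\end{theoremno}

The formula in (i) involves only $f_1,\dots,f_{\al-2}$, however large $p$ is.
For example, $\rho(p^2)=\delta$, $\rho(p^3)=p+\delta$ and
$\rho(p^4)=2p+\delta$ for all $p\ge7$. The excluded case $p\mid m$ is
degenerate: since $f_\la(m)=m^{\la+1}f_\la$, the sequence then vanishes modulo
$p^\al$ for $\la\ge\al-1$.

Parts (i) and (ii) are Theorems~\ref{thm:exact} and~\ref{thm:five}, proved in
Sections~\ref{Sec:exact} and~\ref{Sec:five}. The first of these also covers
the lifts of the Hecke group $\mathfrak H(4)=C_2*C_4$. We begin, in
Sections~\ref{Sec:general} and~\ref{Sec:proof}, with arbitrary finitely
generated virtually free groups. Theorem~\ref{thm:general} sharpens
\cite[Theorem~2]{KMper} by giving the exact growth rate of the preperiod and
the form of the least period. Section~\ref{Sec:periods} specialises the latter
to the lifts, proves an experimental observation made in \cite{KM} for $p=13$,
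and finds the least periods for $p=17$. The formula for the least period
contains a Wieferich-type exponent, which we cannot determine for all primes
at once; see Remark~\ref{rem:periods}(4). An appendix explains the origin of
the constructions. Statements of \cite{KM} are numbered as in its arXiv
version of November 2012.

\section{Preperiods and periods for virtually free groups}
\label{Sec:general}

\noindent Let $\Gamma$ be a finitely generated virtually free group, written
as the fundamental group of a finite graph of finite groups, with vertex
groups $\Gamma_v$ and (geometric) edge groups $\Gamma_e$. Let $m_\Gamma$ be
the least common multiple of the orders $|\Gamma_v|$. Let $f_\la(\Gamma)$ be
the number of free subgroups of index $\la m_\Gamma$, and let $\mu$ be the
rank of a free subgroup of index $m_\Gamma$. We assume $\mu\ge2$, that is,
$\Gamma$ is not virtually cyclic. Put $\theta=z\,d/dz$ and
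$$
\zeta(k)=\#\{e:|\Gamma_e|\text{ divides }k\}
-\#\{v:|\Gamma_v|\text{ divides }k\}.
$$
We use the following results of M\"uller \cite{Mu}; see also
\cite[Sec.~2]{KMper}. One has $\zeta(k)\ge0$ for $1\le k<m_\Gamma$,
$\zeta(m_\Gamma)\ge-1$, and $\sum_{k=1}^{m_\Gamma}\zeta(k)=\mu-1$. Moreover,
\begin{equation}\label{eq:Hall}
\sum_{\la\ge1}f_\la(\Gamma)z^\la=m_\Gamma\frac{\theta G}{G},
\qquad G(z)=\sum_{n\ge0}g_nz^n,
\end{equation}
where
$$
g_n=\frac{\prod_e(nm_\Gamma/|\Gamma_e|)!\,|\Gamma_e|^{nm_\Gamma/|\Gamma_e|}}
{\prod_v(nm_\Gamma/|\Gamma_v|)!\,|\Gamma_v|^{nm_\Gamma/|\Gamma_v|}}
=\prod_{k=1}^{nm_\Gamma}k^{\zeta(k)}.
$$
Let $a_1,\dots,a_\mu$ be the list in which $k/m_\Gamma$ occurs $\zeta(k)$
times for $1\le k<m_\Gamma$, and $1$ occurs $\zeta(m_\Gamma)+1$ times. With
$(a)_n=a(a+1)\cdots(a+n-1)$, we obtain
\begin{equation}\label{eq:g}
g_n=m_\Gamma^{(\mu-1)n}\,\frac{(a_1)_n\cdots(a_\mu)_n}{n!}.
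\end{equation}
Since $\zeta(k)$ depends only on $\gcd(k,m_\Gamma)$, the list contains, along
with $a_i$, every number in $(0,1]$ having the same reduced denominator.

Let $p\nmid m_\Gamma$ be a prime. Define $r_i\in\{0,\dots,p-1\}$ by
$r_i\equiv-a_i\pmod p$, choose the numbering so that
$r_1\le\dots\le r_\mu$, and set
$$
d=r_1,\qquad
\kappa=\max\left\{\frac p{\mu-1},\
\max_{2\le j\le\mu}\frac{r_j-r_1}{j-1}\right\}\le p.
$$
As $f_1(\Gamma)=m_\Gamma g_1$, we have $d\ge1$ if and only if
$p\nmid f_1(\Gamma)$.

\begin{theorem}\label{thm:general}
Let $\mu\ge2$ and $p\nmid m_\Gamma$. Let $\rho(p^\al)$ and $\pi(p^\al)$ be the
preperiod and the least period of $(f_\la(\Gamma))_{\la\ge1}$ modulo $p^\al$.
\begin{enumerate}
\item[(i)] We have $\rho(p^\al)\le\kappa(\al-1)$ for all $\al\ge1$. If $d=0$,
the sequence is ultimately zero modulo $p^\al$.
\item[(ii)] If $d\ge1$, then $\rho(p^\al)-\kappa\al$ is an ultimately periodic
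function of $\al$.
\item[(iii)] Let $d\ge1$, and let $T$ be the least common multiple of the
multiplicative orders of the zeros of $g_0+\dots+g_dz^d$ in
$\overline\F_p$. Then $\pi(p^\al)$ divides $Tp^{\al-1}$. Unless all $a_i$
equal $1$, there is $w\in\{1,2,\dots\}\cup\{\infty\}$ such that
$$
\pi(p^\al)=Tp^{\max\{0,\al-w\}}\qquad\text{for all }\al\ge1.
$$
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:general}}
\label{Sec:proof}

\noindent We first estimate $v_p(g_n)$, and then separate the periodic part of
$f_\la(\Gamma)$ from the transient part. The idea of deducing periodicity from
$p$-divisibility of the coefficients in a relation like \eqref{eq:Hall} is due
to Grady and Newman \cite{GN}, and it also underlies \cite{KMper}. For Newton
polygons and the Weierstrass preparation theorem, see \cite[Ch.~IV]{Kob}.

\begin{lemma}\label{lem:val}
The numbers $g_0,\dots,g_d$ are $p$-adic units, and for all $n$ we have
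$$
v_p(g_n)\ge(\mu-1)v_p(n!)\qquad\text{and}\qquad v_p(g_n)\ge(n-d)/\kappa.
$$
If $d\ge1$, the second inequality is an equality for some $n>d$.
\end{lemma}

\begin{proof}
The first assertion is clear from \eqref{eq:g}. Write $n=pk+j$ with
$0\le j<p$, and let $t=\#\{i:r_i<j\}$. We have
$(a_i)_n=(a_i)_{pk}(a_i+pk)_j$ and $(a_i)_{pk}/(pk)!\in\Z_p$. Hence
$$
v_p(g_n)\ge(\mu-1)v_p(n!)+t\ge pk/\kappa+t.
$$
If $t<\mu$, then $j-d\le r_{t+1}-r_1\le\kappa t$. If $t=\mu$, then
$j-d<p\le\kappa t$. This proves both inequalities.

Let $d\ge1$, so that all $a_i$ are units. The number $(a_i+r_i)/p$ lies in
$(0,1]$ and has the same denominator as $a_i$. It therefore belongs to the
list, and so $v_p(a_i+r_i)=1$. It follows that $v_p(g_{d+p})=\mu-1$ and
$v_p(g_{r_j})\le j-1$. By the definition of $\kappa$, equality holds for
$n=d+p$ or for some $n=r_j>d$.
\end{proof}

For the rest of the paper we put $x=1/z$ and $\Lambda=\Z_p[[x]]$. Let $\cE$ be
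the $p$-adic completion of $\Lambda[z]$. It consists of the series
$\psi=\sum_{\la\in\Z}c_\la z^\la$ with $c_\la\in\Z_p$ and $c_\la\to0$ as
$\la\to+\infty$, and $\cE/p\cE$ is the field $\F_p((x))$. We write
$\deg_\al\psi$ for the largest $\la\ge1$ with $p^\al\nmid c_\la$, and put
$\deg_\al\psi=0$ if there is none. This is the order of the pole at $x=0$ of
$\psi$ modulo $p^\al$. Consequently:
\begin{equation}\label{eq:inv}
\parbox{0.82\textwidth}{$\deg_\al$ is unchanged by adding an element of
$\Lambda$, by multiplying with an element of $\Lambda^\times$, and by
substituting an element of $x\Lambda^\times$ for $x$.}
\end{equation}

\begin{lemma}\label{lem:split}
We have $G=WU$, where $W=\prod_{i=1}^d(1-\omega_iz)\in\Z_p[z]$, the $\omega_i$
are units, and $U=1+\sum_{n\ge1}u_nz^n\in\Z_p[[z]]$ with
$v_p(u_n)\ge n/\kappa$. Put $s_\la=\sum_i\omega_i^\la$ and
$\theta U/U=\sum_{\la\ge1}t_\la z^\la$. Then
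\begin{equation}\label{eq:split}
f_\la(\Gamma)=m_\Gamma(t_\la-s_\la),\qquad v_p(t_\la)\ge\la/\kappa.
\end{equation}
Moreover, $\rho(p^\al)=\deg_\al(\theta U/U)$, and $\pi(p^\al)$ is the least
period of $(s_\la)$ modulo $p^\al$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:val}, $G$ converges in the disc $v_p(z)>-1/\kappa$ and has
exactly $d$ zeros there, all of them units. The preparation theorem gives
$G=WU$ with $U$ convergent and free of zeros in this disc, whence the bound on
$u_n$. The same bound then holds for the coefficients of $1/U$ and
$\theta U/U$, and \eqref{eq:split} follows from \eqref{eq:Hall}.

The sequence $(s_\la)$ satisfies a linear recurrence over $\Z_p$ whose first
and last coefficients are units, so it is purely periodic modulo $p^\al$. The
sequence $(t_\la)$ is ultimately zero modulo $p^\al$. Hence a tail of
$(f_\la(\Gamma))$ is purely periodic exactly when the corresponding tail of
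$(t_\la)$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Part (i) is immediate from Lemma~\ref{lem:split}.

(ii) By Lemma~\ref{lem:val},
$\liminf v_p(g_n)/n\ge(\mu-1)/(p-1)>1/\kappa$. By the same lemma, the second
side of the Newton polygon of $G$ therefore has slope $1/\kappa$ and a finite
length $L\ge1$. Splitting off the corresponding zeros, we find
$\eta_1,\dots,\eta_L\in\overline{\mathbb Q}_p$ of valuation $1/\kappa$ with
\begin{equation}\label{eq:eta}
v_p\big(t_\la+\eta_1^\la+\dots+\eta_L^\la\big)-\la/\kappa\to\infty
\qquad(\la\to\infty).
\end{equation}
A unit of $\overline{\mathbb Q}_p$ has finite order modulo any power of $p$.
So, for every $C$, there are positive integers $N$ and $K=N/\kappa$ such that
$v_p(\eta_i^Np^{-K}-1)\ge C$ for all $i$.

First take $C>v_p(L)$. Then \eqref{eq:eta} gives
$v_p(t_\la)=\la/\kappa+v_p(L)$ for all large multiples $\la$ of $N$. Hence
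$\rho(p^\al)\ge\kappa(\al-C_0)$ for all $\al$, with a constant $C_0$. Now
choose $N$ and $K$ anew, for $C=C_0$. For all large $\la$, \eqref{eq:eta} gives
$$
v_p(t_{\la+N}-p^Kt_\la)\ge K+\la/\kappa+C_0.
$$
If $\al$ is large and $\la\ge\rho(p^\al)$, it follows that
$t_{\la+N}\equiv p^Kt_\la\pmod{p^{\al+K}}$. Therefore
$\rho(p^{\al+K})=\rho(p^\al)+\kappa K$.

(iii) We follow the classical argument for linear recurrences; cf.\
\cite{Ward}. We have $W\equiv G\pmod p$, and each zero of $W$ modulo $p$ has
multiplicity at most $d<p$. Since distinct geometric sequences are linearly
independent, $s=(s_\la)_{\la\in\Z}$ has least period $T$ modulo~$p$. Put
$w=\min_\la v_p(s_{\la+T}-s_\la)\ge1$.

Let $V$ be the free $\Z_p$-module of rank $d$ of sequences satisfying the
recurrence with characteristic roots $\omega_1,\dots,\omega_d$. Let $S$ be the
shift on $V$, and $\Delta_k=S^{Tp^k}-1$. Then $\Delta_k$ is nilpotent modulo
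$p$, so $\Delta_k^dV\subseteq pV$. In the identity
$$
\Delta_{k+1}=\Big(p+\tbinom p2\Delta_k+\dots+\Delta_k^{p-1}\Big)\Delta_k,
$$
the first factor is thus divisible by $p$. Hence $\pi(p^\al)\mid Tp^{\al-1}$.
If some $a_i\ne1$, then $a_i$ and $1-a_i$ both belong to the list and cannot
both be congruent to $1$, so $d\le p-2$. The first factor then has the form
$p(1+\Delta_kD)$ with $D$ commuting with $\Delta_k$, which is $p$ times an
automorphism of $V$. So the least valuation of a term of $\Delta_ks$ is exactly
$w+k$. As $\pi(p^\al)$ is a multiple of $T$, the formula follows.
\end{proof}

\section{The exact preperiod for lifts of $\PSL_2(\Z)$ and $\mathfrak H(4)$}
\label{Sec:exact}

\noindent We treat $\Gamma_m(3)$ and $\Gamma_m(4)=C_{2m}*_{C_m}C_{4m}$
together, putting $M=6$ in the first case and $M=4$ in the second. Then
$m_\Gamma=Mm$ and $\mu=2$, and the list of parameters consists of $a=1/M$ and
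$b=1-a$. Hence
\begin{equation}\label{eq:H}
G(z)=H(Mmz),\qquad H(z)=\sum_{n\ge0}h_nz^n,\qquad h_n=\frac{(a)_n(b)_n}{n!}.
\end{equation}
In this section, $f_\la(m)$, $f_\la$ and $F$ refer to the family under
consideration. By \eqref{eq:Hall},
$$
f_\la(m)=m^{\la+1}f_\la,\qquad F(z/M)=1+M\,\theta H/H.
$$

Let $p>M$ be a prime, and put
$$
d=\fl{p/M}\ge1,\qquad e=p-1-d,\qquad \delta=e-d,\qquad
\sigma=p-\delta=2d+1<p.
$$
Since $p\equiv\pm1\pmod M$, we have $\{pa-d,\,pb-e\}=\{a,b\}$. Thus
\begin{equation}\label{eq:ratio}
\frac{h_{n+1}}{h_n}=\frac{(n-d+pa)(n-e+pb)}{n+1}.
\end{equation}
In particular $r_1=d$, $r_2=e$ and $\kappa=p$. The next two lemmas compare
$H(z)$ with $H(-pz^p)$. We set $h_n=0$ for $n<0$.

\begin{lemma}\label{lem:dissect}
There are polynomials $\Pi_j\in\Z_p[t]$, $-d\le j\le e$, such that $\Pi_d(0)$
and $\Pi_e(0)$ are units and, for all $k\ge0$,
$$
h_{pk+j}=\big(\Pi_j(pk)+O(p^{p-1})\big)\cdot
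\begin{cases}
(-p)^kh_k,&-d\le j\le d,\\
(-p)^{k+1}(1+Mk)h_k,&d<j\le e.
\end{cases}
$$
Here $O(p^{p-1})$ denotes an element of $p^{p-1}\Z_p$.
\end{lemma}

\begin{proof}
By \eqref{eq:ratio}, there are units $\phi_0,\dots,\phi_{p-1}$ of $\Z_p[[t]]$
such that
\begin{equation}\label{eq:phi}
\frac{h_{pk+i+1}}{h_{pk+i}}=\phi_i(pk)\cdot
\begin{cases}
p(k+a),&i=d,\\
p(k+b),&i=e,\\
1/(p(k+1)),&i=p-1,\\
1,&\text{otherwise}.
\end{cases}
\end{equation}
Namely, $\phi_i(t)$ is the right-hand side of \eqref{eq:ratio} at $n=t+i$, with
the non-unit linear factor, if any, omitted. Each of the three linear factors
contributes $\prod_{c=1}^{p-1}(t+c)\equiv t^{p-1}-1$ to
$\phi=\prod_i\phi_i$ modulo $p$. Hence $-\phi\equiv1-t^{p-1}\pmod p$, and
$$
h_{pk}=(-p)^kh_k\prod_{l=0}^{k-1}\big(-\phi(pl)\big).
$$

Write $t^{p-1}-\phi(t)=\exp(p\chi(t))$ with
$\chi=\sum_r\chi_rt^r\in\Z_p[[t]]$. Modulo $p^{p-1}$, the last product equals
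$$
\exp\Big(\sum_{r=0}^{p-3}\chi_r\,p^{r+1}\sum_{l=0}^{k-1}l^r\Big).
$$
The inner sum is an integer-valued polynomial in $k$ of degree $r+1<p$ without
constant term, so its coefficients lie in $\Z_p$. The argument of the
exponential is therefore $\Sigma(pk)$ for some $\Sigma\in t\Z_p[t]$. Since
$v_p(p^i/i!)\ge p-1$ for $i\ge p-1$, the assertion for $j=0$ holds with
$\Pi_0=\sum_{i=0}^{p-2}\Sigma^i/i!$, and $\Pi_0(0)=1$.

By \eqref{eq:phi}, the quotient $h_{pk+j}/h_{pk}$ equals
$\prod_{i<j}\phi_i(pk)$ for $0<j\le d$, and it equals
$pa(1+Mk)\prod_{i<j}\phi_i(pk)$ for $d<j\le e$. For $-d\le j<0$ it equals
$pk\big/\prod_{i=p+j}^{p-1}\phi_i(pk-p)$, also when $k=0$. Truncating these
power series in $pk$ at degree $p-2$ gives the remaining $\Pi_j$.
\end{proof}

Put $X=-pz^p$. Let $\cR\subset\cE$ be the subring of series
$\sum c_\la z^\la$ with $v_p(c_\la)\ge\la/p$ for all $\la$. It contains all
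power series in $x$ and $X$ over $\Z_p$. The series in $\cR$ with
$v_p(c_\la)\ge\sigma+\la/p$ for all $\la$ form a $\theta$-stable ideal $I$,
which contains $p^{p-1}$ and $x^{p\sigma}$.

\begin{lemma}\label{lem:Frob}
There are $A,C\in\Lambda^\times$ such that
$$
x^dH(z)\equiv A\,H(X)\,\big(1-C\,x^\sigma X\,F(X/M)\big)\pmod I.
$$
\end{lemma}

\begin{proof}
Let $H_0=H(X)$ and
$$
H_1=x^\sigma X\,F(X/M)H(X)=\sum_{k\ge0}(-p)^{k+1}(1+Mk)h_kz^{pk+\delta}.
$$
The integers $-d,\dots,e$ form a complete residue system modulo $p$. Hence
Lemma~\ref{lem:dissect} gives
\begin{equation}\label{eq:dissect}
x^dH(z)\equiv\sum_{j=-d}^dx^{d-j}\,\Pi_j(\theta)H_0
+\sum_{j=d+1}^ex^{e-j}\,\Pi_j(\theta-\delta)H_1\pmod{p^{p-1}\cR}.
\end{equation}
Comparing coefficients, and using $(k+a)(k+b)h_k=(k+1)h_{k+1}$, we find
$$
(\theta+pa)H_0=-a\,x^\delta H_1,\qquad
(\theta-\delta+pb)H_1=Mx^\sigma\,\theta H_0.
$$
Let $\cM=\Lambda H_0+\Lambda H_1$, and let $\mathfrak n=(p,x)$ be the maximal
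ideal of $\Lambda$. The two identities show that $\cM$ and $\mathfrak n\cM$ are
$\theta$-stable, and that $\theta H_0$ and $(\theta-\delta)H_1$ lie in
$\mathfrak n\cM$. The right-hand side of \eqref{eq:dissect} thus lies in
$\Pi_d(0)H_0+\Pi_e(0)H_1+\mathfrak n\cM$. So it equals $AH_0+BH_1$ with
$A,B\in\Lambda^\times$, and we take $C=-B/A$.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $p>M$ be a prime not dividing $m$, let $\al\ge2$, and put
$c(n,j)=[z^n]F(z)^j$. The preperiod of $(f_\la(m))_{\la\ge1}$ modulo $p^\al$ is
\begin{equation}\label{eq:exact}
\rho(p^\al)=\max\big\{pn+\delta j:\ n\ge0,\ j\ge1,\
n+j+v_p(c(n,j))<\al\big\}.
\end{equation}
It satisfies
\begin{equation}\label{eq:bounds}
p(\al-1-d)+\delta\le\rho(p^\al)\le p(\al-2)+\delta,
\end{equation}
and the upper bound is attained if and only if $p\nmid f_{\al-2}$.
\end{theorem}

\begin{proof}
Call the pairs $(n,j)$ occurring in \eqref{eq:exact} \emph{admissible}, and
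denote the maximum by $\rho^*$. We first prove the last two assertions for
$\rho^*$. The upper bound and its case of equality follow from
$pn+\delta j=p(n+j)-\sigma j$.

By \eqref{eq:split} with $m=1$, we have $f_n\equiv-Ms_n\pmod p$ for $n\ge1$.
The sequence $(s_n)_{n\in\Z}$ satisfies a reversible recurrence of order $d$,
and $s_0=d$ is a unit. Hence any $d$ consecutive terms of $(f_n)_{n\ge1}$
include a unit. Since $f_0=1$, there is $n\ge0$ with
$\al-1-d\le n\le\al-2$ and $p\nmid f_n$. The pair $(n,1)$ is admissible, which
gives the lower bound. In particular,
\begin{equation}\label{eq:window}
\rho^*>p(\al-\sigma).
\end{equation}

Multiplying $z$ by a unit of $\Z_p$ does not affect $\deg_\al$. So, by
\eqref{eq:H}, we may apply Lemma~\ref{lem:split} to $H$ and write $H=WU$. Here
$x^dW\in\Lambda^\times$, and $U\in\cR^\times$ because $\kappa=p$. Put
$Y=Cx^\sigma XF(X/M)$. Both sides of the congruence in Lemma~\ref{lem:Frob} are
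units of $\cR$, so their logarithmic derivatives are congruent modulo $I$. As
$Y$ and $\theta Y$ lie in $x^\sigma\cR$, we have
$$
\frac{\theta(1-Y)}{1-Y}\equiv-\sum_{j=1}^{p-1}\frac{\theta(Y^j)}j\pmod I,
$$
where
$$
Y^j=C^j\sum_{n\ge0}(-p)^{n+j}M^{-n}c(n,j)\,z^{pn+\delta j}.
$$
For $1\le j<p$, the exponent $N=pn+\delta j$ is prime to $p$. Hence
$\theta(C^jz^N)=z^N\big(NC^j+\theta(C^j)\big)$ lies in $z^N\Lambda^\times$.
Altogether, there are $C_{n,j}\in\Lambda^\times$ such that, modulo the additive
group $I+\Lambda$,
\begin{equation}\label{eq:key}
\frac{\theta U}U\equiv\frac pM\big(F(X/M)-1\big)
+\sum_{j=1}^{p-1}\sum_{n\ge0}p^{n+j}c(n,j)\,C_{n,j}\,z^{pn+\delta j}.
\end{equation}

We now read off the coefficients of $z^\la$, $\la\ge\rho^*$, modulo $p^\al$. By
\eqref{eq:window}, elements of $I+\Lambda$ contribute nothing. In the first
term on the right of \eqref{eq:key}, the coefficient of $z^{pn}$ has valuation
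$n+1+v_p(f_n)$. It is non-zero modulo $p^\al$ only if $(n,1)$ is admissible,
and then $pn<\rho^*$. In the double sum only admissible pairs survive, and the
term belonging to such a pair has $\deg_\al$ equal to $pn+\delta j$.

These degrees are pairwise distinct, because $1\le j<p$. Moreover, $\rho^*$ is
one of them, since an admissible pair with $j\ge p$ has
$p(n+j)-\sigma j<p(\al-\sigma)<\rho^*$. Therefore
$\deg_\al(\theta U/U)=\rho^*$, and Lemma~\ref{lem:split} finishes the proof.
\end{proof}

\begin{remarks}
(1) For $M=6$ and $p=7,11$ we have $d=1$, so the bounds \eqref{eq:bounds}
coincide: $\rho(7^\al)=7\al-10$ and $\rho(11^\al)=11\al-14$ for $\al\ge2$. For
$p=13$ and $\al=5$, the pair $(3,1)$ is not admissible, as $13\mid f_3=1105$.
The pair $(2,2)$ is admissible, as $c(2,2)=145$. So $\rho(13^5)=42$. The values
$25$, $41$, $42$ obtained for $\al=5$ are the degrees of the polynomial parts
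found by computer in \cite[Theorems~13, 15, 17]{KM}.

\medskip
(2) Let $p>M$ divide $m$, and put $N=\cl{\al/v_p(m)}-2$. Any $d$ consecutive
$f_\la$ include a unit. So, if $N\ge d$, the preperiod of
$f_\la(m)=m^{\la+1}f_\la$ lies between $N-d+1$ and $N$.

\medskip
(3) For $M=4$ and $p=3$ we have only the bound of
Theorem~\ref{thm:general}(i).
\end{remarks}

\section{The exact preperiod modulo powers of $5$}
\label{Sec:five}

\noindent Now let $M=6$ and $p=5$. Here $d=0$, so $U=G$, and the sequence is
ultimately zero modulo $5^\al$. For $5\nmid m$, its preperiod is
$\deg_\al\psi$, where
$$
\psi=\frac{1-x}2+\frac{\theta H}H\in\frac{1-x}2+5\cE.
$$
Write $\Ric(\varphi)=\theta\varphi+\varphi^2$ and $y=x^2$. The hypergeometric
equation $\theta H=z(\theta+\frac16)(\theta+\frac56)H$ is equivalent to the
Riccati equation
\begin{equation}\label{eq:Ric}
\Ric(\psi)=Q,\qquad Q=\frac19+\frac y4.
\end{equation}
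We shall construct an algebraic solution $\psi_0$ of a nearby equation, compute
the valuations of its coefficients, and carry it into $\psi$ by operations
which preserve $\deg_\al$.

\begin{lemma}\label{lem:unique}
Equation \eqref{eq:Ric} has only one solution in $\frac{1-x}2+5\cE$.
\end{lemma}

\begin{proof}
Otherwise, divide the difference of two solutions by the largest possible power
of $5$ and reduce modulo $5$. This gives a non-zero
$\varphi=\sum\varphi_nx^n\in\F_5((x))$ with $\theta\varphi+(1-x)\varphi=0$,
that is, $\varphi_{n-1}=(1-n)\varphi_n$. Applying this relation five times
shows that all $\varphi_n$ vanish, a contradiction.
\end{proof}

For real $c,g\ge0$, let $\cB(c,g)$ be the set of series
$\sum_{n\ge0}e_ny^n\in\Z_5[[y]]$ with $v_5(e_n)\ge c+gn$ for all $n$. These
sets are $\theta$-stable, and $\cB(c,g)\cB(c',g)\subseteq\cB(c+c',g)$.

Put $Z=-z^2/432$, and define the power series $q$ and $P$ in $Z$ by
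\begin{equation}\label{eq:q}
q=ZP^3,\qquad P=1+10q+5q^2.
\end{equation}
Iteration of these equations converges $5$-adically, so $q\in Z+5\cE$ and
$P\in1+5\cE$. Taking square roots in $1+5\cE$, we set
$$
J=-\frac{25y}4,\qquad \xi=\frac x{2\sqrt{P(1-J)}},\qquad
\psi_0=-\xi-\frac{\theta\xi}{2\xi}\in\frac{1-x}2+5\cE.
$$

\begin{lemma}\label{lem:model}
With $K=J/(1-J)$, we have
\begin{equation}\label{eq:model}
\Ric(\psi_0)=\frac19+\frac{16}{225}K-\frac34K(1+K).
\end{equation}
In particular, $\Ric(\psi_0)-Q\in y\cB(1,1)$.
\end{lemma}

\begin{proof}
Let $S=1-20q-25q^2$ and $R=25+22q+5q^2$, so that $25P^3-1728q=RS^2$. From
\eqref{eq:q} we get $J=25P^3/(1728q)$, and
$$
K=-\frac{25P^3}{RS^2},\qquad \theta K=-2K(1+K),\qquad
\theta q=\frac{2qP}S,\qquad \xi^2=-\frac K{25P}.
$$
Put $\gamma=-\theta\xi/(2\xi)$. Then
$\Ric(\psi_0)=\xi^2+\theta\gamma+\gamma^2$, and
\begin{equation}\label{eq:gamma}
\gamma=\frac{1+K}2+\beta,\qquad
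\beta=\frac{\theta P}{4P}=\frac{5q(1+q)}S.
\end{equation}
Hence the left-hand side of \eqref{eq:model} minus the right-hand side is
$$
\Big(\theta\beta+\beta^2+\beta+\frac5{36}\Big)
+K\Big(\beta-\frac1{25P}+\frac{161}{900}\Big).
$$
Using $\theta\beta=10qP(1+2q+5q^2)/S^3$, one finds that the two brackets equal
$$
\frac{5P^2(1+28q+95q^2)}{36S^3}\qquad\text{and}\qquad
\frac{R\,(1+28q+95q^2)}{180PS},
$$
respectively. So the difference vanishes.

By \eqref{eq:model}, $\Ric(\psi_0)-Q$ has no constant term, and its coefficient
of $y$ is $\frac{75}{16}-\frac{25}{36}$. For $n\ge1$, its coefficient of
$y^{n+1}$ has valuation at least $2n\ge n+1$.
\end{proof}

\begin{lemma}\label{lem:nu}
For $\la\ge1$, let
$$
\nu(\la)=\cl{\frac\la4}+v_5\binom{3\la/2}{\fl{(\la+1)/4}}.
$$
Then $\deg_\al\psi_0=\max\{\la\ge1:\nu(\la)<\al\}$ for all $\al\ge2$.
\end{lemma}

\begin{proof}
The odd and even parts of $\psi_0$ are $-\xi$ and $\gamma$. By \eqref{eq:inv}
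and \eqref{eq:gamma}, they have the same $\deg_\al$ as $xP^{-1/2}$ and
$\theta P/P$, respectively. It thus suffices to show that the coefficient of
$z^\la$ in $xP^{-1/2}+\theta P/P$ has valuation $\nu(\la)$.

Let $D(N,n)=[t^n](1+10t+5t^2)^N$. Lagrange inversion in \eqref{eq:q} gives, for
$n\ge1$,
$$
[Z^n]\frac{\theta P}P=\frac23D(3n,n),\qquad
[Z^n]P^{-1/2}=-\frac{D(3n-\frac12,n)}{6n-1}.
$$
Put $k=\fl{n/2}$, $l=\cl{n/2}$ and $N^{\underline r}=N(N-1)\cdots(N-r+1)$. By
the multinomial theorem,
$$
D(N,n)=2^{l-k}\,5^l\,\frac{N^{\underline l}}{k!}
\sum_{r=0}^k\frac{20^r}{(2r+l-k)!}\,k^{\underline r}\,(N-l)^{\underline r}.
$$
For $N\in\Z_5$ the sum is congruent to $1$ modulo $5$, because
$v_5((2r+1)!)\le r/2$.

The valuation in question is therefore
$l+v_5\big((3\la/2)^{\underline l}/k!\big)$ for $\la=2n$, and
$l+v_5\big((3\la/2)^{\underline{l-1}}/k!\big)$ for $\la=2n-1$. In both cases
$l=\cl{\la/4}$ and $k=\fl{(\la+1)/4}$. The falling factorial which occurs is
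$(3\la/2)^{\underline k}$, except that it has the additional factor $5k+3$ if
$\la=4k+2$, and lacks the factor $5k-\frac12$ if $\la=4k-1$. Both factors are
units.
\end{proof}

\begin{lemma}\label{lem:Newton}
We have $\deg_\al\psi=\deg_\al\psi_0$ for all $\al$.
\end{lemma}

\begin{proof}
Let $\ep\in5\Z_5[[y]]$. Denote the substitution $x\mapsto x(1+\ep)$ in $\cE$ by
$\varphi\mapsto\varphi^\tau$, and put
$$
u=1-\frac{\theta\ep}{1+\ep},\qquad \ell=-\frac{\theta u}{2u},\qquad
\mathcal T_\ep\varphi=u\varphi^\tau+\ell.
$$
By \eqref{eq:inv}, the map $\mathcal T_\ep$ preserves every $\deg_\al$. The
chain rule $\theta(\varphi^\tau)=u\,(\theta\varphi)^\tau$ gives
\begin{equation}\label{eq:transf}
\Ric(\mathcal T_\ep\varphi)=u^2\Ric(\varphi)^\tau+\Ric(\ell).
\end{equation}
The part of $u^2Q^\tau+\Ric(\ell)$ that is linear in $\ep$ is
$\cL\ep=\frac12\theta^3\ep-2Q\,\theta\ep+\frac12y\ep$. Since
$$
\cL y^n=\frac{2n+1}2\,y^{n+1}-\frac49n(9n^2-1)\,y^n,
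$$
induction on $n$ gives
$$
y^{n+1}=\cL\sum_{k=0}^nb_{n,k}y^k,\qquad
b_{n,k}=\frac2{2k+1}\prod_{j=k+1}^n\frac{8j(9j^2-1)}{9(2j+1)}.
$$

Among $2k+1,2k+3,\dots,2n+1$ there are at most $\fl{(n-k)/5^r}+1$ multiples of
$5^r$. Among $k+1,\dots,n$ there are at least $\fl{(n-k)/5^r}$. Hence
$v_5(b_{n,k})\ge-t$, where $t=\fl{\log_5(2n+1)}$. It follows that
\begin{equation}\label{eq:loss}
v_5(b_{n,k})\ge-\frac i2-\frac n{2^{i+1}}\qquad\text{for every integer }i\ge0.
\end{equation}
Indeed, this is clear if $t\le i/2$. Otherwise $2n\ge5^t-1\ge4^t$, and so
$n/2^{i+1}\ge2^{2t-i-2}\ge t-i/2$.

Starting from $\psi_0$, we now construct $\psi_i\in\cE$ such that
\begin{equation}\label{eq:ind}
E_i:=\Ric(\psi_i)-Q\in y\cB(i+1,2^{-i}).
\end{equation}
For $i=0$ this is Lemma~\ref{lem:model}. Given $E_i=\sum_ne_ny^{n+1}$, put
$c=1+i/2$, $g=2^{-i-1}$, and
$$
\ep=-\sum_{k\ge0}y^k\sum_{n\ge k}e_nb_{n,k},\qquad
\psi_{i+1}=\mathcal T_\ep\psi_i.
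$$
By \eqref{eq:loss} and \eqref{eq:ind}, $v_5(e_nb_{n,k})\ge c+gn$. So the inner
sums converge, $\ep\in\cB(c,g)$, and $\cL\ep=-E_i$.

Let $\cK=y\cB(2c,g)$. It contains every element of $\cB(2c,g)$ with zero
constant term. Since $1+\ep$ and $u$ are units of the ring $\cB(0,g)$, we have,
modulo $\cK$,
$$
u^2\equiv1-2\theta\ep,\qquad
u^2y^\tau\equiv y(1+2\ep-2\theta\ep),\qquad
\Ric(\ell)\equiv\tfrac12\theta^3\ep.
$$
Furthermore,
$$
u^2E_i^\tau-E_i=\sum_{n\ge0}e_ny^{n+1}\big(u^2(1+\ep)^{2n+2}-1\big)
\in y\cB(i+1+c,g)\subseteq\cK.
$$
By \eqref{eq:transf}, it follows that $E_{i+1}\equiv\cL\ep+E_i=0$ modulo $\cK$.
This is \eqref{eq:ind} for $i+1$.

All coefficients of $\ep$ have valuation at least $1+i/2$, and hence so have
those of $\psi_{i+1}-\psi_i$. Thus the $\psi_i$ converge in
$\frac{1-x}2+5\cE$. By \eqref{eq:ind} the limit solves \eqref{eq:Ric}, so it is
$\psi$ by Lemma~\ref{lem:unique}. For large $i$ we obtain
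$\deg_\al\psi=\deg_\al\psi_i=\deg_\al\psi_0$.
\end{proof}

Lemmas~\ref{lem:nu} and~\ref{lem:Newton} together prove the following.

\begin{theorem}\label{thm:five}
Let $5\nmid m$ and $\al\ge2$. The preperiod of the free subgroup numbers of
$\Gamma_m(3)$ modulo $5^\al$, which is the largest $\la$ with
$5^\al\nmid f_\la(m)$, equals
$$
\rho(5^\al)=\max\left\{\la\ge1:\
\cl{\frac\la4}+v_5\binom{3\la/2}{\fl{(\la+1)/4}}<\al\right\}.
$$
\end{theorem}

\begin{remarks}
(1) The valuation of the binomial coefficient is $O(\log\la)$, so
$\rho(5^\al)=4\al-O(\log\al)$. Moreover $\rho(5^{k+1})\le4k$, with equality if
and only if $5\nmid\binom{6k}k$. By Kummer's theorem, this means that any two
adjacent base-$5$ digits of $k$ have sum at most $4$. Such $k$ form an infinite
set of density zero. Hence $\rho(5^\al)$ is not ultimately quasi-linear, and
the hypothesis $d\ge1$ in Theorem~\ref{thm:general}(ii) cannot be dropped.

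\medskip
(2) The theorem does not assert that $v_5(f_\la)=\nu(\la)$ for each individual
$\la$.
\end{remarks}

\section{Least periods, and the primes $7$, $13$ and $17$}
\label{Sec:periods}

\noindent For the lifts, Theorem~\ref{thm:general}(iii) can be made more
precise, and the denominators of degree $\al\fl{p/M}$ in
\cite[Theorems~11 and~21]{KM} can be replaced by optimal ones. We take $W$ and
$\omega_i$ from Lemma~\ref{lem:split}, and put
$F_m=1+\sum_{\la\ge1}f_\la(m)z^\la$.

\begin{theorem}\label{thm:period}
Let $M\in\{4,6\}$, and let $p>M$ be a prime not dividing $m$. For every
$\al\ge1$, the polynomial $W$ of degree $d=\fl{p/M}$ is a denominator of $F_m$
modulo $p^\al$, and no denominator with constant term $1$ has smaller degree.
The least period is
$$
\pi(p^\al)=Tp^{\max\{0,\al-w\}},\qquad w=\min_iv_p(\omega_i^T-1).
$$
If $(\omega_1\cdots\omega_d)^{p-1}\not\equiv1\pmod{p^2}$, then $w=1$. For given
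$p$, this condition fails for only $p-1$ of the $p(p-1)$ invertible residue
classes of $m$ modulo $p^2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:split}, $WF_m$ is a polynomial modulo $p^\al$. Modulo $p$,
the polynomial $W\equiv H(Mmz)$ has degree $d<p$ and satisfies a second order
linear differential equation whose only finite singularity is $z=0$. Its zeros
are therefore simple. So $F_m\equiv1+Mm\,\theta W/W$ has $d$ poles over
$\overline\F_p$, which proves minimality.

The Vandermonde determinant of the $\omega_i$ is thus a unit. Since
$s_{\la+T}-s_\la=\sum_i(\omega_i^T-1)\omega_i^\la$, the number $w$ from the
proof of Theorem~\ref{thm:general}(iii) has the stated value. If $w\ge2$, then
$\omega_1\cdots\omega_d\in\Z_p^\times$ has order prime to $p$ modulo $p^2$, so
its $(p-1)$st power is $1$ modulo $p^2$. By \eqref{eq:H}, this product is $m^d$
times a unit independent of $m$. As $p\nmid d$, the congruence determines
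$m^{p-1}$ modulo $p^2$.
\end{proof}

\begin{remarks}\label{rem:periods}
Let $M=6$. Unless $m$ is specified, we take $m=1$.

\medskip
(1) For $p=7$ we have $\rho(49)=4$, $f_5\equiv3$ and $f_6\equiv1\pmod{49}$.
Hence $3\omega_1\equiv1\pmod{49}$, and $f_\la(3)$ is constant modulo $49$ for
$\la\ge5$. More generally, $m\equiv\omega_1^{-1}\pmod{7^k}$ gives $w\ge k$. So
the exponent $w$ cannot be removed from Theorem~\ref{thm:period}.

\medskip
(2) For $p=13$ we have $\omega_1\equiv-5$ and $\omega_2\equiv2\pmod{13}$.
Modulo $13^\al$, the series $F$ is a polynomial minus
$\sum_i6/(1-\omega_iz)$. Writing
$5(1-\omega_1z)=(\omega_1+5)-\omega_1(1+5z)$, we see that the coefficient of
$(1+5z)^{-k}$ in the partial fraction expansion has valuation
$(k-1)v_{13}(\omega_1+5)$. By \cite[Theorem~17]{KM}, the coefficient for $k=2$
is $363181=13^2\cdot2149$ modulo $13^5$. So $v_{13}(\omega_1+5)=2$. The highest
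power of $1+5z$ occurring modulo $13^\al$ is therefore $\fl{(\al+1)/2}$, for
every $\al$. This was observed experimentally in \cite[Sec.~5]{KM}.

\medskip
(3) For $p=17$ we have $\rho(17^2)=12$, and
$f_{13},\dots,f_{16}\equiv62,217,187,249\pmod{17^2}$. This gives
$W\equiv1+100z+211z^2\pmod{17^2}$. Here $T=96$ and
$211^{16}\equiv188\pmod{17^2}$. Hence $\pi(17^\al)=96\cdot17^{\al-1}$ for all
$\al$. The periods listed in \cite[Sec.~5]{KM} for $\al=2,3$ are proper
multiples of the least ones.

\medskip
(4) It is stated in \cite[Sec.~5]{KM} that, for $m=1$, the period is always a
multiple of $p^{\al-1}$. By Theorem~\ref{thm:period}, this amounts to $w=1$.
For each given $p\ge7$ it is decided by a finite computation modulo $p^2$. We
have not been able to prove it for all $p$.
\end{remarks}

\appendix
\section*{Appendix: Where do the two constructions come from?}

\noindent Nothing in this appendix is used in the proofs. The series $H$ is
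the asymptotic series of a Bessel function; for $M=6$ it is that of the Airy
function. Dwork \cite{Dw} discovered that the Bessel equation carries a
$p$-adic Frobenius structure, and this suggests comparing $H(z)$ with
$H(-pz^p)$. Lemma~\ref{lem:Frob} is an elementary, truncated relation of this
kind, with the integrality needed to exclude cancellation.

For $p=5$, the guide is the fact, known from work of Katz \cite{Ka}, that the
family of cubic exponential sums has finite monodromy in characteristic $5$.
This points to the icosahedron. Indeed, \eqref{eq:model} is the Riccati form of
the hypergeometric equation in $J$ with exponent differences
$\frac13,\frac12,\frac15$, and $1728J=25P^3/q$ is Klein's modular equation of
level $5$; see \cite{Kl}. The proof of Lemma~\ref{lem:Newton} is a $5$-adic
version of the classical reduction of a simple turning point to Airy's
equation. Its small divisors $2n+1$ are handled by a Newton iteration of
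Kolmogorov's type.

\end{document}
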